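\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\D}{{\rm D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\divv}{div}

\title{Interior time derivatives for the evolutionary symmetric $p$-Laplacian.\\
All exponents in low dimensions, counterexamples in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local weak solutions of $u_t=\divv\A(\D u)$ in $d$ space dimensions, where $\A$ is monotone with growth $p>2$ and $\D$ is the symmetric or the full gradient. Burczak and Kaplick\'y obtained the interior second-order energy estimates in time for $p<2+2/\sqrt{d+1}$. We prove that $u_t\in L^\infty(L^2)$ locally for every $p$ if $d\le6$, and that $\V(\D u)_t\in L^2$ locally for every $p$ if $d\le4$. The range is enlarged in all other dimensions too, and degenerate tensors are allowed. We also show that some restriction is necessary: for every $p>2$ and all large $d$ there is an autonomous, nondegenerate system with a solution such that $u_t\notin L^2_{loc}$. For the full gradient our two results match asymptotically. The critical exponents of the two estimates are $2+\sqrt{8/d}+O(1/d)$ and $2+2/\sqrt d+O(1/d)$.
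\end{abstract}

\section{Introduction}
Write $\D u=\frac12(\nabla u+\nabla^Tu)$. Our subject is the system
\begin{equation}\label{eq}
u_t-\divv\A(\D u)=0,
\end{equation}
modelled on the tensors
\begin{equation}\label{proto}
(\mu+|\D u|)^{p-2}\D u,\qquad(\mu^2+|\D u|^2)^{\frac{p-2}2}\D u,\qquad p>2,\quad\mu\ge0 .
\end{equation}
The admissible class is described in Subsection \ref{ss:str}.

Differentiate \eqref{eq} in time and test with $u_t$. Under time-independent boundary conditions this bounds $u_t$ in $L^\infty(L^2)$ and $\V(\D u)_t$ in $L^2$, where $\V(P)=(\mu+|P|)^{(p-2)/2}P$. For a local solution the cutoff function produces the term $\iint(\mu+|\D u|)^{p-2}|u_t|^2$, which the energy does not control. We ask whether the two estimates nevertheless hold in the interior for all $p$. The answer is yes in the physical dimensions and no in high dimensions.

\section{Motivation and known results}
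A bound for $u_t$ in $L^\infty(L^2)$ turns \eqref{eq} into a stationary system with an $L^2$ right-hand side on almost every time level. Ne\v cas \& \v Sver\'ak \cite{NS} used this route for quadratic growth.

The closest earlier work is by Burczak \& Kaplick\'y \cite{BK}. For $\mu>0$ they prove both interior estimates if $p<2+2/\sqrt{d+1}$, and fractional substitutes for larger $p$. They also explain that the parabolic embedding method of Acerbi, Mingione \& Seregin \cite{AMS} stops at, or slightly above, $p=2+4/d$. We know of no later enlargement of these ranges for this class of systems. Bortz, Egert \& Saari \cite{BES} allow a much rougher structure and obtain H\"older continuity in time with values in a Lebesgue space.

More is known when there is no localization in space, or when there is more structure. Frehse \& Schwarzacher \cite{FS} gain half a time derivative of $u_t$ for boundary value problems with a potential. For the full-gradient $p$-Laplacian one has the gradient bounds of DiBenedetto \& Friedman \cite{DF} and the global estimates of Cianchi \& Maz'ya \cite{CM}. For the scalar equation see \cite{FPS,LLYZ}. Bul\'\i\v cek \& Frehse \cite{BF} prove H\"older continuity under a splitting condition.

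\section{Plan of the paper}
Section \ref{s:pre} fixes the setting. The results are stated and compared with earlier ones in Section \ref{s:res}, and proved in Section \ref{s:pf}. Two stationary tools, an $L^q$ estimate and an extension theorem for monotone tensors, form the Appendix.

\section{Preliminaries}\label{s:pre}
\subsection{Notation}
Throughout, $d\ge2$, $p>2$, $p'=p/(p-1)$ and
\[
k:=\frac p{p-2}\in(1,\infty).
\]
We treat two cases together.
\begin{itemize}
\item[(S)] $u$ is $\R^d$-valued, $\D$ is the symmetric gradient, and $\E$ is the space of symmetric $d\times d$ matrices.
\item[(F)] $u$ is $\R^N$-valued, $\D=\nabla$, and $\E=\R^{N\times d}$.
\end{itemize}
We put $Q_\rho=B_\rho\times(-\rho,0)$ and $\Delta_hu(t)=u(t)-u(t-h)$. The spatial $L^q$ norm is $|\cdot|_q$. For $0<\alpha<2$, the local Nikolskii class $N^{\alpha,q}(X)$ consists of those $u\in L^q(X)$ with $|\Delta_h^2u|_{L^q(X)}\le Ch^\alpha$. If $d=2$, then $\frac d{d-2}$ means $\infty$.

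\subsection{Structure of nonlinearity}\label{ss:str}
\begin{ass}\label{ass}
There are $\mu\in[0,1]$ and $c_\A,C_\A>0$ such that $\A:\E\to\E$ satisfies, for all $P,Q\in\E$,
\begin{align*}
(\A(P)-\A(Q)):(P-Q)&\ge c_\A(\mu+|P|+|Q|)^{p-2}|P-Q|^2,\\
|\A(P)-\A(Q)|&\le C_\A(\mu+|P|+|Q|)^{p-2}|P-Q| .
\end{align*}
\end{ass}
Case (S) with $\mu=1$ is the class of \cite{BK}. Subtracting a constant, we may assume $\A(0)=0$. We recall that
\begin{equation}\label{V}
|\V(P)-\V(Q)|^2\sim(\mu+|P|+|Q|)^{p-2}|P-Q|^2\ge|P-Q|^p .
\end{equation}
The function $\psi(a)=(\mu+|Q|+a)^{p-2}a$ increases, so $\psi(a)b\le\psi(a)a+\psi(b)b$. Hence
\begin{equation}\label{three}
|\A(P)-\A(Q)|\,|S-Q|\le C\big(|\V(P)-\V(Q)|^2+|\V(S)-\V(Q)|^2\big).
\end{equation}

\subsection{Weak solutions}
A \emph{local weak solution} on $\Omega\times I$ is a function $u\in C(I;L^2(\Omega))\cap L^p(I;W^{1,p}(\Omega))$ that solves \eqref{eq} in distributions, with $\A$ as in Assumption \ref{ass}. For $\Lambda\ge1$ the function
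\begin{equation}\label{scal}
\Lambda^{-1}u(x,t_0+\Lambda^{2-p}t)
\end{equation}
solves the system with the tensor $\Lambda^{1-p}\A(\Lambda\,\cdot)$. This tensor has the same constants $c_\A,C_\A$, and $\mu/\Lambda$ in place of $\mu$. The scaling $R^{-1}u(Rx,R^2t)$ preserves the system, so we work on cylinders of unit size.

\subsection{Two standard inequalities}
On balls of radius in $[1,2]$, the Korn and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
|w|_\sigma\le C|w|_2^{1-\theta}\big(|\D w|_p+|w|_2\big)^\theta,\qquad
\frac1\sigma=\frac{1-\theta}2+\theta\Big(\frac1p-\frac1d\Big)>0,\quad0\le\theta<1 .
\end{equation}
We also use the \emph{absorption lemma} \cite[Lemma 6.1]{Giu}. If $\Phi\ge0$ is bounded on $[r,R]$ and $\Phi(\rho_1)\le\frac12\Phi(\rho_2)+a(\rho_2-\rho_1)^{-\kappa}$ whenever $r\le\rho_1<\rho_2\le R$, then $\Phi(r)\le C(\kappa)a(R-r)^{-\kappa}$.

\section{Results}\label{s:res}
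Two conditions govern our results:
\begin{align}
d&<2+2k(k+1),&&\text{that is,}\quad(d-2)(p-2)^2<4p(p-1),\label{c1}\\
d&<2+k(k+1),&&\text{that is,}\quad(d-2)(p-2)^2<2p(p-1).\label{c2}
\end{align}
Since $k>1$, condition \eqref{c1} holds for every $p$ if $d\le6$, and \eqref{c2} holds for every $p$ if $d\le4$.

\subsection{A lightweight version of the main results}
\begin{cor}\label{cor1}
Under \eqref{c1}, every local weak solution belongs locally to $W^{1,\infty}(L^2)$, and to $L^\infty(W^{1,q})$ for all $q<\frac{pd}{d-2}$. If also $p>d-2$, it is locally H\"older continuous. In particular this holds for all $p>2$ when $d\le4$. In case (S) with $\mu>0$, condition \eqref{c1} also gives $u\in L^\infty(W^{2,2})$ and $\V(\D u)\in L^\infty(W^{1,2})$ locally.
\end{cor}

\begin{cor}\label{cor2}
Under \eqref{c2}, locally $\V(\D u)\in W^{1,2}(L^2)$ and $u$ belongs to
\[
N^{\frac32,2}(L^2),\quad W^{2,p'}(W^{-1,p'}),\quad N^{\frac2p,p}(W^{1,p}),\quad N^{\gamma_2,p}(L^p),\qquad\gamma_2=\frac2p+\frac{2(p-1)}{d(p-2)+2p}.
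\]
If $\mu>0$, then also $u\in W^{1,2}(W^{1,2})$ locally.
\end{cor}

In case (F), let $p_1(d)$ be the supremum of all $\bar p$ such that $u_t\in L^\infty(L^2)$ locally, for every $p\in(2,\bar p)$, every $N$, every $\A$ and every local weak solution. Define $p_2(d)$ in the same way by the property $\V(\D u)_t\in L^2_{loc}$.

\begin{cor}\label{cor3}
As $d\to\infty$, we have $p_1(d)=2+\sqrt{8/d}+O(1/d)$ and $p_2(d)=2+2/\sqrt d+O(1/d)$.
\end{cor}

\subsection{Full main results}
\begin{theo}[Regularity]\label{T1}
Let $u$ be a local weak solution on a neighbourhood of $\overline{Q_2}$, in case (S) or (F). Put $E=1+\sup_{-2<t<0}|u(t)|_{L^2(B_2)}$.

(i) If \eqref{c1} holds, then for every $q\in[p,\frac{pd}{d-2})$
\[
|u_t|_{L^\infty(-1,0;L^2(B_1))}\le CE^{p-1},\qquad|u|_{L^\infty(-1,0;W^{1,q}(B_1))}\le C(q)E .
\]

(ii) If \eqref{c2} holds, then moreover
\[
\int_{Q_1}|\V(\D u)_t|^2\le CE^{3p-4}.
\]
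The constants depend on $p,d,N,c_\A,C_\A$, but not on $\mu$.
\end{theo}

\begin{theo}[Counterexamples]\label{T2}
There is an absolute constant $C_*$ such that the following holds for every $p>2$.

(i) If $d\ge k^2+C_*pk$, then in case (F) there are $N$, a tensor $\A$ satisfying Assumption \ref{ass} with $\mu=1$, and a local weak solution with $\V(\D u)_t\notin L^2_{loc}$.

(ii) If $d\ge2k^2+C_*pk$, this solution also has $u_t\notin L^2_{loc}$.

(iii) There is $d_0(p)$ such that for every $d\ge d_0(p)$, in case (S), some tensor satisfying Assumption \ref{ass} with $\mu=1$ admits a local weak solution with $u_t\notin L^2_{loc}$ and $\V(\D u)_t\notin L^2_{loc}$.
\end{theo}

\begin{rem}\rm
Three questions remain open. We do not find the exact set of good pairs $(p,d)$. The dimension $d_0(p)$ is not explicit, so in case (S) we have only the lower bounds of Corollary \ref{cor3}. Finally, we do not claim that the tensors of Theorem \ref{T2} have a potential, and we do not decide the symmetric prototypes \eqref{proto} outside \eqref{c1} and \eqref{c2}.
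\end{rem}

\subsection{Comparison with the available techniques}
\subsubsection{Ranges}
The range of \cite{BK} is $d<k(k-2)$, and that of the parabolic embedding is $d\le2(k-1)$. Both lie strictly inside \eqref{c2}. For $d=3$ they read $p<3$ and $p\le\frac{10}3$. Corollaries \ref{cor1} and \ref{cor2} contain all the regularity classes of \cite[Theorem 1(ii)]{BK}, and $\gamma_2$ exceeds the exponent $\gamma_1$ there. H\"older continuity was shown in \cite{BK} for $p<4$ if $d=2$, and for $p<(9+\sqrt{33})/4$ if $d=3$.

\subsubsection{Methods}
The stepwise increase of a fractional time exponent, used for Theorem \ref{T1}(ii), comes from \cite{BEKP} and \cite{BK}. The latter paper suggests feeding spatial regularity into the iteration, and asks whether the method of \cite{FS} can help. Our estimate of second differences is a local version, without a potential, of the half-derivative gain of \cite{FS}. The stationary $L^q$ estimate follows Caffarelli \& Peral \cite{CP}. Compare Kristensen \& Mingione \cite{KM} for general systems.

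In Theorem \ref{T2} we first build a solution and its stress, and only then the tensor. This order is familiar from \v Sver\'ak \& Yan \cite{SY} and Mooney \cite{Moo}. Producing fast decay towards a hypersurface by a cascade of frequencies is an idea from counterexamples to unique continuation, see Pli\'s \cite{Pli}.

\section{Proofs}\label{s:pf}
\subsection{The formal picture}
This subsection only describes the ideas. Use \eqref{scal} to normalize a large $|u_t|_{L^\infty(L^2)}$ to $1$. Then $u$ is small in $L^2$, and the stationary theory bounds $\D u$ in $L^q$. Under \eqref{c1}, the flux through the cutoff is then so small that the difference quotients with steps $h$ and $2h$ differ by a positive power of $h$. So $u_t$ is small on a smaller ball, and the estimate closes. We carry this out for the implicit Euler scheme, where all quantities are finite.

The obstruction in high dimensions is a thin tube on which $|\D u|^{p-2}$ is large and which is insulated from its surroundings. Such a tube carries fast oscillations from the boundary to the interior. We shall construct a stationary solution with infinitely many of these tubes.

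\subsection{Energy estimates}
For $q\in(p,\frac{pd}{d-2})$ define $\sigma$ by $\frac1\sigma=\frac12-\frac{p-2}{2q}$, and then $\theta$ by \eqref{GN}. As $q\uparrow\frac{pd}{d-2}$,
\[
\theta\downarrow\frac{(p-2)(d-2)}{d(p-2)+2p},\qquad\frac\theta{1-\theta}\downarrow\frac{d-2}{2(k+1)} .
\]
Thus we can fix $q$ so that
\begin{equation}\label{eps}
\eps:=1-\frac{2\theta}{p'}>0\ \text{ under \eqref{c1}},\qquad
\eps_1:=\frac{1-\theta}2-\frac\theta k>0\ \text{ under \eqref{c2}}.
\end{equation}

\begin{lem}\label{Len}
Let $B\subset B_2$ be a ball and $\eta\in C_0^\infty(B)$. Let $w_0,w_1,w_2\in W^{1,p}(B)$ satisfy $1+|\D w_i|_q\le\Gamma$. Put $\cD(w_i,w_0)=\int\eta^2|\V(\D w_i)-\V(\D w_0)|^2$ and $\Gamma_\eta=\Gamma^{p-2}|\nabla\eta|^2_\infty$. Then
\begin{align}
\int(\A(\D w_1)-\A(\D w_0)):\D(\eta^2(w_1-w_0))&\ge c\,\cD(w_1,w_0)-C\Gamma_\eta|w_1-w_0|_\sigma^2,\label{ea}\\
\Big|\int(\A(\D w_1)-\A(\D w_0)):\D(\eta^2(w_2-w_0))\Big|&\le C\sum_{i=1}^2\big(\cD(w_i,w_0)+\Gamma_\eta|w_i-w_0|_\sigma^2\big).\label{eb}
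\end{align}
\end{lem}
\begin{proof}
For the terms without $\nabla\eta$ use monotonicity and \eqref{V}, respectively \eqref{three}. For the others, \eqref{V} and the H\"older inequality with $\frac12+\frac{p-2}{2q}+\frac1\sigma=1$ give
\[
\int|\A(\D w_1)-\A(\D w_0)|\,\eta|\nabla\eta|\,|w_i-w_0|\le C\,\cD(w_1,w_0)^{\frac12}\,\Gamma_\eta^{\frac12}|w_i-w_0|_\sigma .
\]
The Young inequality completes the proof.
\end{proof}

\subsection{Iteration over time steps}
The implicit Euler scheme with step $\tau$ is
\begin{equation}\label{euler}
\Delta_\tau U(t)=\tau\divv\A(\D U(t)).
\end{equation}
Whenever we deal with it, all times and time shifts belong to $\tau\mathbb Z$.

\begin{lem}\label{Lkey}
Assume \eqref{c1}. There are $c\in(0,1)$ and $\kappa>0$, independent of $\tau$, with the following property. Let $1\le r<R\le2$ and $b=c(R-r)^\kappa$. Suppose that for all $t\in(r-R,0]$ the function $U(t)\in W^{1,p}(B_R)$ satisfies \eqref{euler} and
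\[
|\Delta_\tau U(t)|_{L^2(B_R)}\le\tau,\qquad|U(t)|_{L^2(B_R)}\le b,\qquad|U(t-\tau)|_{L^2(B_R)}\le b .
\]
Then $|\Delta_\tau U(0)|_{L^2(B_r)}\le\tau/2$.
\end{lem}
\begin{proof}
Here $\bar C$ stands for a constant times a negative power of $R-r$. It does not depend on $b\le1$. Put $r_i=r+i(R-r)/3$. Proposition \ref{Pstat} of the Appendix gives $|\D U(t)|_{L^q(B_{r_2})}\le\bar C$.

\underline{Step 1. (The cutoff term.)} Let $|t-s|\le h\le1$ and $v=U(t)-U(s)$, so that $|v|_2\le h$. Put $Y(\rho)=h^{-1}\int_{B_\rho}|\D v|^p$. Since $2-2\theta+2\theta/p=1+\eps$, inequality \eqref{GN} yields
\[
|v|^2_{L^\sigma(B_\rho)}\le Ch^{1+\eps}(1+Y(\rho))^{2\theta/p}.
\]
Subtract the equations at the times $t$ and $s$ and divide by $\tau$. Test with $\eta^2v$, where $\eta$ cuts off between $B_{\rho_1}$ and $B_{\rho_2}$ and $r_1\le\rho_1<\rho_2\le r_2$. The discrete time derivatives contribute at most $2h$. So \eqref{ea} and \eqref{V} give
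\[
Y(\rho_1)\le C+\bar C(\rho_2-\rho_1)^{-2}(1+Y(\rho_2))^{2\theta/p}.
\]
As $2\theta<p$, the Young inequality and absorption give $Y(r_1)\le\bar C$. Therefore
\begin{equation}\label{flux}
|U(t)-U(s)|^2_{L^\sigma(B_{r_1})}\le\bar Ch^{1+\eps}\qquad\text{if }|t-s|\le h\le1 .
\end{equation}

\underline{Step 2. (Doubling the step.)} From now on $\eta$ cuts off between $B_r$ and $B_{r_1}$. Write $\|w\|=|\eta w|_2$ and $\cD(t,s)=\cD(U(t),U(s))$. For $0<a\le h$ test the equation for $v=\Delta_aU$ with $\eta^2v$. Using $2v\cdot\Delta_\tau v\ge\Delta_\tau|v|^2$, \eqref{ea} and \eqref{flux}, we get
\begin{equation}\label{den}
\|\Delta_aU(t_2)\|^2+c\tau\sum_{t_1<t\le t_2}\cD(t,t-a)\le\|\Delta_aU(t_1)\|^2+\bar C(t_2-t_1)h^{1+\eps}.
\end{equation}
The second difference has two representations:
\begin{align*}
\Delta_h^2U(t)&=(U(t)-U(t-h))+(U(t-2h)-U(t-h))\\
&=\tau\divv\sum_{t-2h<s\le t}\pm\big(\A(\D U(s))-\A(\D U(t-h))\big).
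\end{align*}
The sign is $+$ for $s>t-h$ and $-$ otherwise, and both signs occur equally often. Multiply the two representations and integrate against $\eta^2$. By \eqref{eb} and \eqref{flux},
\begin{equation}\label{sec}
\|\Delta_h^2U(t)\|^2\le\bar Ch^{2+\eps}+C\tau\sum_{t-2h<s\le t}\big(\cD(s,t-h)+\cD(t,t-h)+\cD(t-2h,t-h)\big).
\end{equation}
Choose $T\in\tau\mathbb Z$ between $h^{1-\eps/2}$ and $2h^{1-\eps/2}$, and average \eqref{sec} over the times in $(t-T,t]$. For each fixed shift, \eqref{den} bounds the resulting sum $\tau\sum\cD$ by $Ch^2+\bar CTh^{1+\eps}\le\bar Ch^2$. Hence some $t'\in(t-T,t]$ satisfies
\[
\|\Delta_h^2U(t')\|^2\le\bar C(h^{2+\eps}+h^3/T)\le\bar Ch^{2+\eps/2}.
\]
By \eqref{den} also $\|\Delta_hU(t)\|^2\le\|\Delta_hU(t')\|^2+\bar Ch^{2+\eps/2}$. Since $2\Delta_h=\Delta_{2h}+\Delta_h^2$, we arrive at
\begin{equation}\label{doub}
\frac{\|\Delta_hU(t)\|}h\le\frac{\|\Delta_{2h}U(t')\|}{2h}+\bar Ch^{\eps/4}.
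\end{equation}
Only times in $[t-4T,t]$ have been used.

\underline{Step 3. (Summation.)} Fix $h_0\le1$. Starting from $t=0$, apply \eqref{doub} with $h=\tau,2\tau,4\tau,\dots$ for as long as $h<h_0$. This uses a time interval of length at most $Ch_0^{1-\eps/2}$ and gives
\[
\tau^{-1}\|\Delta_\tau U(0)\|\le2b/h_0+\bar Ch_0^{\eps/4}.
\]
If $\tau\ge h_0$, the last inequality is trivial. Take $h_0$ to be a small multiple of a large power of $R-r$, so that $Ch_0^{1-\eps/2}<R-r$ and $\bar Ch_0^{\eps/4}\le\frac14$. Then put $b=h_0/8$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\underline{Step 1. (Approximation.)} Let $1/\tau$ be a large integer and $g(t)=\fint_{t-\tau}^tu$. By \eqref{eq},
\[
\Delta_\tau g=\tau\divv G,\qquad G(t)=\fint_{t-\tau}^t\fint_{s-\tau}^s\A(\D u(s'))\,ds'\,ds .
\]
Put $U(-2+\tau)=g(-2+\tau)$. Solve \eqref{euler} successively up to $t=0$ with $U(t)\in g(t)+W_0^{1,p}(B_2)$. Each step is a coercive monotone problem. Testing the equation for $U-g$ with $U-g$ gives
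\[
\max_t|U(t)-g(t)|_2^2\le C\tau\sum_t|G(t)-\A(\D g(t))|_{p'}^{p'} .
\]
The piecewise constant interpolants of $G$ and of $\A(\D g)$ both converge to $\A(\D u)$ in $L^{p'}$. Since $u\in C(L^2)$, it follows that $\max_t|U(t)-u(t)|_2\to0$ as $\tau\to0$. In particular $|U(t)|_2\le E$ for small $\tau$.

\underline{Step 2. (Part (i).)} For $1\le\rho\le\frac74$ consider the finite quantity
\[
\Phi(\rho)=\max_{-\rho<t\le0}\tau^{-1}|\Delta_\tau U(t)|_{L^2(B_\rho)}.
\]
Given $1\le r<R\le\frac74$, take $b$ from Lemma \ref{Lkey} and define $\Lambda\ge1$ by $\Lambda^{p-1}=\Phi(R)+(E/b)^{p-1}$. For each $t_0\in(-r,0]$, the rescaling \eqref{scal} of $U$ satisfies the hypotheses of Lemma \ref{Lkey} with the step $\Lambda^{p-2}\tau$. Consequently
\[
\Phi(r)\le\tfrac12\Lambda^{p-1}=\tfrac12\Phi(R)+CE^{p-1}(R-r)^{-\kappa(p-1)}.
\]
Absorption gives $\Phi(\frac32)\le CE^{p-1}$. Letting $\tau\to0$, we see that $u$ is Lipschitz from $(-\frac32,0)$ to $L^2(B_{3/2})$, with constant $CE^{p-1}$. Now apply Proposition \ref{Pstat} and the Korn inequality to $u(t)/(CE)$. This gives the $L^\infty(W^{1,q})$ bound on every $Q_\rho$ with $\rho<\frac32$.

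\underline{Step 3. (Part (ii) for $E\le2$.)} Decrease $\eps_1$ from \eqref{eps} so that $1/\eps_1$ is not an integer. For $\alpha\in[0,1]$ consider the statement
\begin{equation}\label{Sa}
|\Delta_hu|_{L^2(L^\sigma)}\le C(\rho)h^\alpha\quad\text{on every $Q_\rho$ with $\rho<\tfrac32$, for all small $h$.}
\end{equation}
By Step 2 and \eqref{GN} it holds for $\alpha=0$. Assume it for some $\alpha$. The estimates below hold in the same local sense.

Test the equation for $\Delta_hu$ with $\eta^2\Delta_hu$ times a cutoff function in time. By \eqref{ea}, \eqref{V} and $\sigma\ge2$,
\begin{equation}\label{Va}
|\D\Delta_hu|^p_{L^p(L^p)}+|\Delta_h\V(\D u)|^2_{L^2(L^2)}\le Ch^{2\alpha}.
\end{equation}
The two representations preceding \eqref{sec} hold for $u$, with $\int ds$ in place of $\tau\sum_s$. Apply \eqref{eb}, integrate in $t$, and use \eqref{Sa} and \eqref{Va} for the shifts up to $h$. This gives
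\begin{equation}\label{half}
|\Delta_h^2u|_{L^2(L^2)}\le Ch^{\alpha+\frac12}.
\end{equation}
From \eqref{GN}, \eqref{Va} and \eqref{half} we obtain
\[
|\Delta_h^2u|_{L^2(L^\sigma)}\le Ch^{(1-\theta)(\alpha+\frac12)+\frac{2\theta\alpha}p}\le Ch^{\alpha+\eps_1}.
\]
Sum the identity $h^{-1}\Delta_h=(2h)^{-1}\Delta_{2h}+(2h)^{-1}\Delta_h^2$ over dyadic multiples of $h$. If $\alpha+\eps_1\ne1$, this yields \eqref{Sa} with the exponent $\min(\alpha+\eps_1,1)$. After finitely many rounds $\alpha=1$, and then \eqref{Va} gives $\int_{Q_1}|\V(\D u)_t|^2\le C$.

\underline{Step 4. (General $E$.)} Cover $(-1,0)$ by at most $2E^{p-2}$ subintervals of length $E^{2-p}$. On each of them apply Step 3 to \eqref{scal} with $\Lambda=E$. Each subinterval contributes at most $CE^pE^{p-2}$, and (ii) follows.\qed

\subsection{A stationary solution with insulated tubes}\label{ss:stat}
We turn to Theorem \ref{T2}, in case (F). The auxiliary letters of the previous subsections are now free again. The variables are $(x,y)\in\R^m\times\R$, with $m=d-1$. An absolute constant $M\ge20$ will be fixed in the proof of Lemma \ref{Ltwo}. We take $C_*=15M$, so that
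\begin{equation}\label{m}
m\ge k^2+14Mpk .
\end{equation}
Constants may depend on $p,m,M$ and on the choices below, unless they are called absolute.

\subsubsection{The amplitude}
Put
\[
\delta=\frac1k,\qquad\epsilon=\frac\delta{2M},\qquad\alpha_0=2k+6M,\qquad s_0=\log\Big(1-\frac\delta m\Big)<0 .
\]
Choose smooth $2$-periodic functions $\alpha,\beta$ such that
\begin{gather}
M+1\le\alpha\le\alpha_0,\qquad\beta\ge M,\qquad\text{at each point }\ \beta+\dot\beta\le-M\ \text{ or }\ \beta\ge\alpha+2,\label{pr1}\\
\alpha=\alpha_0\text{ on }[s_0,\tfrac12],\qquad\beta(s_0)=\alpha_0+3,\qquad\beta(0)=5M .\label{pr2}
\end{gather}
To see that they exist, prescribe also $\alpha(1)=M+1$ and $\beta(1)=M+4$. The values of $e^s(\beta(s)+M)$ at $s_0,0,1$ then decrease strictly. Interpolate them by a decreasing function. This gives $\beta+\dot\beta\le-M$ on $[s_0,1]$. At both ends of $[1,2+s_0]$ we have $\beta=\alpha+3$, so there we can keep $\beta\ge\alpha+2$. Next fix $K$ with
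\[
\epsilon K\ge\alpha_0+2,\qquad K\ge1+(M+2m+2)^2,\qquad K\ge|\alpha|_{C^2}+|\beta|_{C^2}.
\]
For $0<R:=|x|<R_0$, with a small $R_0<1/e$, define
\begin{gather*}
\hat x=x/R,\quad\xi=x_1/R,\quad\Xi=1-\xi^2,\quad\mathbf t=e_1-\xi\hat x,\quad s=\log\log(1/R),\quad\vartheta=R^\epsilon,\\
\rho=\sqrt{\xi^2+\vartheta^2},\qquad\tilde\xi=\xi/\rho,\qquad g_\pm=\rho\pm\xi,\qquad\ell=R\rho .
\end{gather*}
The gradient of our solution will vary on the length scale $\ell$. Its size will be $f$, where
\[
f^p=R^{-m}W,\quad W=W_1+W_2+W_3,\quad W_1=R^Mg_-^K,\quad W_2=R^{\alpha(s)}g_-^M,\quad W_3=R^{\beta(s)}g_+^K .
\]
Roughly, $W_1$ supplies energy on the side $\xi<0$, $W_2$ passes it through the wall $\xi=0$, and $W_3$ creates the tubes on the side $\xi>0$. Since $g_\pm\le3$ and $g_+g_-=\vartheta^2$,
\begin{equation}\label{W}
cR^{\alpha_0+1}\le cR^{\alpha(s)+1}\le W_2\le W\le CR^M .
\end{equation}
So $f\in L^p(B_{R_0})$, and $f\ge1$ if $R_0$ is small. We define an energy flux and its rate by
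\[
J=\ell R^{-m}\big[W_1(\hat x-\Xi\mathbf t)-W_2\mathbf t+W_3(\Xi\mathbf t-\hat x)\big],\qquad\Theta=f^{-p}\divv J .
\]

\begin{lem}\label{LJ}
We have $|J|\le2\ell f^p$. If $R_0$ is small, then $\Theta\ge M/2$.
\end{lem}
\begin{proof}
The first bound is clear. For functions $a,b$ of $(R,\xi)$,
\[
R^m\divv\big(R^{1-m}(a\hat x+b\mathbf t)\big)=R\partial_Ra+\Xi\,\partial_\xi b-(m-1)\xi b .
\]
Moreover $\partial_\xi\rho=\tilde\xi$, $R\partial_R\rho=\epsilon\vartheta^2/\rho$, $\rho\,\partial_\xi\log g_\pm=\pm1$ and $\rho R\,\partial_R\log g_\pm=\epsilon g_\mp$. Hence $\Theta=\sum_i\Theta_iW_i/W$, with the bounded functions
\begin{align*}
\Theta_1&=M\rho+\epsilon Kg_++\epsilon\vartheta^2/\rho+(K-\tilde\xi)\Xi^2+(m+1)\xi\rho\,\Xi,\\
\Theta_2&=(M-\tilde\xi)\Xi+(m-1)\xi\rho,\\
\Theta_3&=-(\beta+\dot\beta)\rho-\epsilon Kg_--\epsilon\vartheta^2/\rho+(K+\tilde\xi)\Xi^2-(m+1)\xi\rho\,\Xi .
\end{align*}
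It suffices to show that, at each point and for each $i$, either $\Theta_i\ge M-3$ or $W_i\le CRW$.

Since $1-\Xi\le\rho\le2$, we have $\Theta_1\ge M+(K-1)\Xi^2-(M+2m+2)\Xi\ge M-1$ everywhere.

If $\xi\ge0$, then $\Theta_2\ge(M-1)\Xi+(m-1)\xi^2\ge M-1$. If $-\frac1m\le\xi<0$, then $\Theta_2\ge M-3$. If $\xi<-\frac1m$, then $g_-\ge\frac1m$, so $W_2\le CRW_1$.

If $\xi\ge0$ and $\beta+\dot\beta\le-M$, then $g_-\le\vartheta$. As for $\Theta_1$, we get $\Theta_3\ge M-1-(K+1)\vartheta\ge M-3$ for small $R$. If $\xi<0$, then $W_3\le\vartheta^K\le R^{\alpha_0+2}$. If $\beta\ge\alpha+2$, then $W_3\le CR^{\alpha(s)+2}$. In the last two cases $W_3\le CRW_2$ by \eqref{W}. By \eqref{pr1} there are no other cases.
\end{proof}

\subsubsection{Labels}
The stress has to be a function of the gradient. So we record all the data in one bounded vector, which will be visible in the gradient. Let $\gamma=\frac{1+\sqrt5}2$, define $\lambda$ by $\ell=\gamma^{-\lambda}$, and put
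\[
w_i=\frac{W_i^{1/K}}{\sum_jW_j^{1/K}},\qquad
\zeta=\big(\hat x,\ \rho,\ \tilde\xi,\ e^{i\pi\lambda/6},\ e^{-s},\ e^{i\pi s},\ w_1,w_2,w_3\big).
\]
We identify $\mathbb C$ with $\R^2$. Note that $|\zeta|\le3$. Call a function $\phi$ of $x$ \emph{tame} with constant $C$ if $|\phi|\le C$ and $|\phi(x)-\phi(x')|\le C|\zeta(x)-\zeta(x')|$ for all $x,x'$. Sums, products and Lipschitz functions of tame functions are tame. Define
\[
F=\ell f,\qquad b=J/F,\qquad\mathbf n=\tfrac16\big(\zeta,\sqrt{36-|\zeta|^2}\big).
\]
Then $|b|\le2f^{p-1}$, $|\mathbf n|=1$ and $\mathbf n(x)\cdot\mathbf n(x')\ge\frac12$.

\begin{lem}\label{Ltame}
For every unit vector $e\in\R^m$, the functions $\ell\partial_e\mathbf n$ and $\ell\partial_e\lambda$ are tame with an absolute constant. The functions $\ell\nabla\log f$, $\nabla F/f$, $b/f^{p-1}$ and $\ell\divv b/f^{p-1}$ are tame.
\end{lem}
\begin{proof}
With $e_R=e\cdot\hat x$ we compute
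\begin{align*}
R\partial_e\hat x&=e-e_R\hat x,&R\partial_e\rho&=\tilde\xi\,e\cdot\mathbf t+\epsilon e_R\rho(1-\tilde\xi^2),\\
\ell\partial_e\tilde\xi&=e\cdot\mathbf t-\tilde\xi R\partial_e\rho,&-(\log\gamma)\,\ell\partial_e\lambda&=\partial_e\ell=e_R\rho+R\partial_e\rho,\\
R\partial_es&=-e_R\exp(-s),&\ell\partial_e\log g_\pm&=\pm e\cdot\mathbf t+\epsilon e_Rg_\mp .
\end{align*}
All these are tame with absolute constants. Next, $R\partial_e\log R^{\alpha(s)}=e_R(\alpha+\dot\alpha)$, and likewise for $\beta$. The functions $\alpha,\beta$ and their derivatives depend only on $e^{i\pi s}$. By the choice of $K$, the functions $l_i=K^{-1}\ell\partial_e\log W_i$ are therefore tame with an absolute constant. So is $\ell\partial_ew_i=w_i(l_i-\sum_jw_jl_j)$. This covers all components of $\ell\partial_e\zeta$, and the chain rule gives the first claim.

The quotients $W_i/W=w_i^K/\sum_jw_j^K$ are tame. So are the $\Theta_i$, because $\vartheta^2/\rho=\rho(1-\tilde\xi^2)$. It follows that $\ell\nabla\log f$, $\nabla F/f$, $b/f^{p-1}$ and $\Theta$ are tame. For the last function use
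\begin{equation}\label{diag}
\nabla F\cdot b+f\ell\divv b=\divv J=\Theta f^p .\qedhere
\end{equation}
\end{proof}

\subsubsection{The solution and its stress}
Fix once and for all $a\in C_0^\infty(-3,3)$ with $a\ge0$, $a>0$ on $[-2,2]$ and $\sum_{j\in\mathbb Z}a(\cdot-j)^2=1$. Let $\mathbf e_j$ be the standard basis of $\mathbb C^{12}$, indexed modulo $12$. For a large integer $L$ put
\[
\mathbf c(x,y)=\sum_{j\in\mathbb Z}a(\lambda(x)-j)\,e^{i\gamma^jy}\,\mathbf e_j,\qquad
\mathbf N=\mathbf n^{\otimes L}\otimes\mathbf c,\qquad U=F\,\mathbf N,\qquad P=\nabla_{x,y}U .
\]
We regard $\mathbf N$ as a unit vector of a real Euclidean space of finite dimension. Define the stress $\Sigma=(\Sigma_x,\Sigma_y)$ by
\[
\Sigma_x=\mathbf N\otimes b,\qquad\Sigma_y=-\partial_y^{-1}\divv_x\Sigma_x,
\]
where $\partial_y^{-1}$ divides the mode $e^{i\gamma^jy}$ by $i\gamma^j$. Thus $\divv\Sigma=0$ for $x\ne0$.

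Since $\ell\gamma^j=\gamma^{j-\lambda}$, Lemma \ref{Ltame} shows that $P/f$ and $\Sigma/f^{p-1}$ are finite sums of terms
\begin{equation}\label{form}
\phi(x)\otimes\sum_j\tilde a(\lambda-j)e^{i\gamma^jy}\mathbf e_j,\qquad\phi\text{ tame},\quad\tilde a\in C_0^\infty(-3,3).
\end{equation}
Also $|\partial_yU|\ge\gamma^{-3}f$. Hence $|P|\sim f$, $|\Sigma|\le Cf^{p-1}$ and $|U|\le2Rf$. As $p<m$, we have $U/R\in L^p$ and $\Sigma/R\in L^1$ on bounded sets. Cutting off near $x=0$, we conclude that $U\in W^{1,p}$ and $\divv\Sigma=0$ across this axis as well.

\begin{lem}\label{Ltwo}
For a suitable absolute $M$ and large $L$ the following holds. Take any two points $(x,y)$ and $(x',y')$ off the axis. Mark values at the second by a prime, and assume $f\ge f'$. Then
\begin{gather*}
(\Sigma-\Sigma'):(P-P')\ge cf^{p-2}|P-P'|^2,\\
|\Sigma-\Sigma'|\le Cf^{p-2}|P-P'|,\qquad f-f'\le C|P-P'| .
\end{gather*}
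\end{lem}
\begin{proof}
Put $\dd=|\zeta-\zeta'|$, $\K_1=\mathbf n\cdot\mathbf n'$, $\K_2=\mathbf c\cdot\mathbf c'$ and $\K=\mathbf N\cdot\mathbf N'=\K_1^L\K_2$. Then $1-\K_1=\frac12|\mathbf n-\mathbf n'|^2\sim\dd^2$, and
\begin{equation}\label{K}
1-\K=(1-\K_1^L)+\K_1^L(1-\K_2)\ge L\K_1^{L-1}(1-\K_1)+\K_1^L(1-\K_2).
\end{equation}

\underline{Step 1. (The kernel is almost translation invariant.)} All constants in this step are absolute. Write $\lambda'=\lambda+n+h$ with $n\in12\mathbb Z$ and $|h|\le6$. The component $e^{i\pi\lambda/6}$ of $\zeta$ gives $|h|\le3\dd$. By the support of $a$, the mode $j$ of $\mathbf c$ can share its basis vector only with the mode $j+n$ of $\mathbf c'$. This stays true, with the same $n$, near the two points. Put
\[
a_j=a(\lambda-j),\qquad a_j'=a(\lambda+h-j),\qquad\phi_j=\gamma^j(y-\gamma^ny').
\]
Then $\K_2=\sum_ja_ja_j'\cos\phi_j$, that is,
\begin{equation}\label{K2}
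1-\K_2=\tfrac12\sum_j(a_j-a_j')^2+\sum_ja_ja_j'(1-\cos\phi_j).
\end{equation}
We claim that
\begin{equation}\label{fib}
\max_{|j-\lambda|<3}|e^{i\phi_j}-1|^2\le C(\dd^2+1-\K_2).
\end{equation}
This is trivial if $|h|>1$. If $|h|\le1$, then $a_ja_j'\ge c$ for $j=\lfloor\lambda\rfloor$ and $j=\lfloor\lambda\rfloor+1$, so \eqref{K2} controls these two phases. Since $\gamma^2=\gamma+1$, we have $\phi_{j+2}=\phi_{j+1}+\phi_j$. So the other phases in \eqref{fib} are combinations of these two with bounded integer coefficients. This proves the claim.

For $e\in\R^m$ let $\partial_e$ act on $x$ and $\partial_e'$ on $x'$. With $n$ fixed, put
\[
\T_e=\ell(\partial_e+\gamma^{-n}\partial_e')=\ell\partial_e+\gamma^h\ell'\partial_e' .
\]
Let $|e|=1$. Lemma \ref{Ltame} and $|h|\le3\dd$ give $|\T_e(\mathbf n-\mathbf n')|+|\T_e(a_j-a_j')|\le C\dd$. Also $\T_e\phi_j=0$. Hence $|\T_e\K_1|\le C\dd^2$, and by \eqref{K2} and \eqref{fib} $|\T_e\K_2|\le C(\dd^2+1-\K_2)$. In view of \eqref{K},
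\begin{equation}\label{TK}
|\T_e\K|\le C_0(1-\K).
\end{equation}
Here $C_0$ is absolute. In particular it does not depend on $M,K,m,L$. We now fix $M=20+32C_0$.

\underline{Step 2. (The lower bound.)} The frequencies of matching modes have the ratio $\gamma^{-n}$. Therefore $\partial_yU\cdot\Sigma_y'=\gamma^{-n}U\cdot(\divv_x\Sigma_x)'$, and
\[
P:\Sigma'=\sum_{i=1}^m(\partial_i+\gamma^{-n}\partial_i')(F\,b_i'\,\K)=\K\big(\nabla F\cdot b'+\gamma^hf(\ell\divv b)'\big)+f\,\T_{b'}\K .
\]
The same formula holds with the points exchanged and $n,h$ replaced by $-n,-h$. For coinciding points, \eqref{diag} and \eqref{TK} give $P:\Sigma=\Theta f^p$. Since $|b|\le2f^{p-1}$, we obtain
\begin{equation}\label{low}
(\Sigma-\Sigma'):(P-P')\ge(1-\K)\big(\Theta f^p+\Theta'f'^p-4C_0f^p\big)+\K S,
\end{equation}
where
\[
S=(\nabla F-(\nabla F)')\cdot(b-b')+(f-\gamma^{-h}f')\big(\ell\divv b-\gamma^h(\ell\divv b)'\big).
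\]
Put $o=f'/f\in(0,1]$. By Lemma \ref{Ltame},
\[
\nabla F-(\nabla F)'=(1-o)\nabla F+O(f\dd),\qquad b-b'=(1-o^{p-1})b+O(f^{p-1}\dd),
\]
and likewise for the other two factors of $S$. So \eqref{diag} gives
\[
|f^{-p}S-S_0|\le(1-o)^2+C_1\dd^2,\qquad S_0:=\Theta(1-o)(1-o^{p-1})\in[\Theta(1-o)^2,\Theta],
\]
with $C_1$ independent of $L$. By \eqref{K}, $|\K|\dd^2\le C(1-\K)/L$ with an absolute $C$. Since $0\le1-\K\le2$,
\[
(1-\K)\Theta+\K S_0=S_0+(1-\K)(\Theta-S_0)\ge\tfrac12S_0+\tfrac14(1-\K)\Theta .
\]
Insert these bounds into \eqref{low}, drop the nonnegative term with $\Theta'$, and use $\Theta\ge M/2$:
\[
f^{-p}(\Sigma-\Sigma'):(P-P')\ge\Big(\frac M4-1\Big)(1-o)^2+\Big(\frac M8-4C_0-\frac{CC_1}L\Big)(1-\K).
\]
Fix $L$ so large that the right-hand side is at least $\varrho^2:=(1-o)^2+1-\K$.

\underline{Step 3. (The upper bounds.)} Constants may now depend on $L$. By \eqref{K} and $\K_1\ge\frac12$, we have $\dd^2+1-\K_2\le C(1-\K)$. So \eqref{form} and \eqref{fib} give $|P-P'|\le Cf\varrho$ and $|\Sigma-\Sigma'|\le Cf^{p-1}\varrho$. Together with Step 2 this forces $|P-P'|\ge cf\varrho$. All three assertions follow.
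\end{proof}

\subsection{Oscillations along the tubes}
Put $\omega=f^{p-2}=(R^{-m}W)^\delta$ and
\[
\cO=B_{R_0}\times(-3,3),\qquad\cO'=B_{R_0/2}\times(-1,1).
\]
For a large integer $j$ let $r=r_j=\exp(-e^{2j})$, and put
\[
\nu=r^{-\delta(m-6M)},\qquad\varkappa=\frac mp-k-4M>0 .
\]
Constants in this subsection do not depend on $j$.

\begin{lem}\label{Losc}
There are $\nu_j\in[\nu,2\nu]$ and a complex-valued weak solution of $i\nu_j\Psi_j=\divv(\omega\nabla\Psi_j)$ in $\cO'$, of class $C^1$ off the axis, such that
\begin{gather}
|\Psi_j|+|\nabla\Psi_j|\le Crf\quad\text{in }\cO',\label{up}\\
\nu_j^2\int_{\cO'}|\Psi_j|^2\ge cr^{2k-\delta m+13Mp},\qquad
\nu_j^2\int_{\cO'}\omega|\nabla\Psi_j|^2\ge cr^{2k-2\delta m+19Mp}.\label{down}
\end{gather}
The integrals in \eqref{down} may be restricted to $\cO''=B_{R_0/4}\times(-\frac34,\frac34)$.
\end{lem}
\begin{proof}
\underline{Step 1. (The tube is insulated.)} Let $r_+=r^{1-\delta/m}$ and $r_-=r^{1+3Mp/m}$. By \eqref{m}, the radii $R\in[r_-,r_+]$ have $s-2j\in[s_0,\frac12]$, so $\alpha(s)=\alpha_0$ there. Put $\chi(x)=\chi_1(R)\chi_2(\xi/\vartheta)$ with smooth cutoff functions. Here $\chi_1$ is supported in $[r_-,r_+]$, equals $1$ on $[2r_-,r_+/2]$ and has $|\nabla\chi_1|\le C/R$. The function $\chi_2$ vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$.

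The function $R^{\beta(s)}$ changes by a bounded factor when $R$ is doubled. So \eqref{pr2} gives $W\ge cr^{5M}$ on $\{r\le R\le2r,\ \xi\ge\frac12\}$. Together with \eqref{W} this yields
\begin{equation}\label{Z}
Z:=\int\omega\chi^2dx\ge cr^{(1-\delta)m+5\delta M},\qquad
\omega_*:=\sup_{\chi>0}\omega\le Cr_-^{-\delta m}=Cr^{-\delta m-3M(p-2)} .
\end{equation}
We claim that
\begin{equation}\label{ins}
\int\omega|\nabla\chi|^2dx+\nu\int\chi^2dx\le CZ .
\end{equation}
The second term is at most $C\nu r_+^m=Cr^{(1-\delta)m+6\delta M-\delta}\le CZ$. The first has three parts.

The shell $r_-\le R\le2r_-$ contributes at most $Cr_-^{(1-\delta)m-2}$. Since $(1-\delta)m=2m/p$ and $3Mp/m\le\frac12$, this is at most $Cr^{(1-\delta)m+6M-3}\le CZ$.

On $\{r_+/2\le R\le r_+,\ \xi\ge0\}$ we have $W_1\le\vartheta^K$, $W_2\le CR^{\alpha_0}$ and, by \eqref{pr2}, $W_3\le CR^{\alpha_0+3}$. So $W\le CR^{\alpha_0}$ there. The same bound holds on the wall $\{r_-\le R\le r_+,\ 0\le\xi\le\vartheta\}$, where $g_\pm\le3\vartheta$. The wall occupies a fraction at most $C\vartheta$ of each sphere, and $|\nabla\chi|\le C/(R\vartheta)$ on it. So these two parts contribute at most $Cr_+^X$, where
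\[
X=(1-\delta)m+\delta\alpha_0-2-\epsilon=(1-\delta)m+6\delta M-\epsilon\in(0,m).
\]
Finally $r_+^X\le r^{X-\delta}\le CZ$. This proves \eqref{ins}.

\underline{Step 2. (A resolvent problem.)} Let $\psi=\omega$ on $\{\chi>0,\ y>2\}$, and $\psi=0$ elsewhere. We work in the Hilbert space of all $\phi\in W^{1,2}(\cO;\mathbb C)$ with $\int\omega|\nabla\phi|^2<\infty$. For $\operatorname{Re}z\ge0$ let $\Psi^z$ solve
\begin{equation}\label{res}
\int_\cO\omega\nabla\Psi^z\cdot\nabla\bar\phi+(z+\psi)\Psi^z\bar\phi=\int_\cO\psi\bar\phi\qquad\text{for all }\phi .
\end{equation}
We have $\omega\ge1$, and $\psi\ge0$ is bounded and nontrivial. So the form is coercive by the Poincar\'e inequality, and $\Psi^z$ is holomorphic in a neighbourhood of the closed half-plane.

Take $\phi=\Psi^z(1-1/|\Psi^z|)_+$ and the real part of \eqref{res}. For $w=(|\Psi^z|-1)_+$ we get $\int\omega|\nabla w|^2+\psi w^2\le0$. Hence $|\Psi^z|\le1$. For $z=\nu$ the solution is real, and testing with its negative part gives $\Psi^\nu\ge0$.

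\underline{Step 3. (Propagation for real $z$.)} We use a logarithmic test function, as in Moser's method. Let $\iota>0$, $\phi=\chi^2/(\Psi^\nu+\iota)$ and $Y=\log\frac{1+\iota}{\Psi^\nu+\iota}$. Since $0\le Y\le\frac{1-\Psi^\nu}{\Psi^\nu+\iota}$, equation \eqref{res} gives
\[
\int_\cO\omega\chi^2|\nabla Y|^2+\psi\chi^2Y\le\int_\cO2\omega\chi|\nabla\chi||\nabla Y|+\nu\chi^2 .
\]
By the Young inequality and \eqref{ins}, the left-hand side is at most $CZ$. Consider the function $y\mapsto Z^{-1}\int\omega\chi^2Y\,dx$. Its mean over $(2,3)$ and the $L^2$ norm of its derivative are bounded. So it is bounded on $(-3,3)$, uniformly in $\iota$. Define
\[
H(z)=\frac1Z\int_{|y|<1/2}\omega\chi^2\,\Psi^z\,dx\,dy .
\]
The Jensen inequality and $\iota\to0$ give $H(\nu)\ge c$.

\underline{Step 4. (Propagation for imaginary $z$.)} We have $|H|\le1$ in the right half-plane. Seen from $\nu$, the segment $[i\nu,2i\nu]$ has harmonic measure $h_0=(\arctan2-\arctan1)/\pi$. Subharmonicity of $\log|H|$ gives $H(\nu)\le\max_{[i\nu,2i\nu]}|H|^{h_0}$. So $|H(i\nu_j)|\ge c$ for some $\nu_j\in[\nu,2\nu]$. Write $\Psi=\Psi^{i\nu_j}$. By the Cauchy--Schwarz inequality $\int_{|y|<1/2}\omega\chi^2|\Psi|^2\ge cZ$, whence
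\begin{equation}\label{l1}
\int_{|y|<1/2}\chi^2|\Psi|^2\ge cZ/\omega_* .
\end{equation}
Let $\eta(y)$ cut off between $|y|\le\frac12$ and $|y|<\frac34$. Take $\phi=\chi^2\eta^2\Psi$ and the imaginary part of \eqref{res}. Using $|\Psi|\le1$ and \eqref{ins}, we find
\[
\nu_j\int\chi^2\eta^2|\Psi|^2\le2\int\omega|\nabla\Psi||\nabla(\chi\eta)|\le CZ^{\frac12}\Big(\int_{\cO''}\omega|\nabla\Psi|^2\Big)^{\frac12}.
\]
Consequently
\begin{equation}\label{l2}
\int_{\cO''}\omega|\nabla\Psi|^2\ge cZ\nu^2/\omega_*^2 .
\end{equation}
Put $\Psi_j=r^{1-\varkappa}\Psi$. By \eqref{Z} and \eqref{l1}, the first inequality of \eqref{down} holds with the exponent
\[
2k-\delta m+2+8M+17\delta M+3M(p-2)\le2k-\delta m+13Mp .
\]
By \eqref{l2}, the exponent of the second is obtained by adding $-\delta m+12\delta M+3M(p-2)\le-\delta m+6Mp$.

\underline{Step 5. (The pointwise bound.)} Fix a point of $\cO'$ off the axis. Rescale the ball of radius $c\ell$ around it to the unit ball. The functions $\nabla\ell$ and $\ell\nabla\log f$ are bounded. So, for small $c$, the equation becomes $i\tilde\nu\Psi=\divv(\tilde\omega\nabla\Psi)$ with $\tilde\omega\sim1$, $|\nabla\tilde\omega|\le C$ and $\tilde\nu\sim\nu\ell^2/\omega$.

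Test with $\eta^2\Psi$, where now $\eta$ is a cutoff function in the unit ball. The real and imaginary parts together give $\tilde\nu\int\eta^2|\Psi|^2\le C\int|\nabla\eta|^2|\Psi|^2$. Iterate this and use $|\Psi|\le1$. We get $|\Psi|_{L^{2d}(B_{1/2})}\le C(n)(1+\tilde\nu)^{-n}$ for every $n$. The interior $W^{2,2d}$ estimate gives the same decay in $C^1(B_{1/4})$. We use it with $n=\frac1{p-2}$. In the original variables,
\[
\frac{|\Psi|+|\nabla\Psi|}f\le\frac C{\ell f}\min\Big\{1,\Big(\frac\omega{\nu\ell^2}\Big)^{\frac1{p-2}}\Big\}
=C\min\Big\{\frac1{\ell f},\ r^{\frac{m-6M}p}\ell^{-k}\Big\}.
\]
Recall that $\ell\ge R^{1+\epsilon}$. If $R\ge r$, the second entry is at most $r^{(m-6M)/p-k-\epsilon k}\le r^\varkappa$. If $R\le r$, we use \eqref{W} and $1+2k/p=k$. They bound the first entry by $CR^{(m-6M-1)/p-k-\epsilon}\le Cr^\varkappa$. This proves \eqref{up}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
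\underline{Step 1. (The solution.)} Take $j_0$ so large that Lemma \ref{Losc} applies and $\nu_{j+1}\ge2\nu_j$ for all $j\ge j_0$. For a small $c_0>0$ put
\[
v=c_0\sum_{j\ge j_0}\operatorname{Re}\big(e^{i\nu_jt}\Psi_j\big),\qquad u=(U,v),\qquad\mathcal S=(\Sigma,\omega\nabla v)\qquad\text{on }\cO'\times\R .
\]
By \eqref{up}, the series converges in $C(\R;W^{1,p}(\cO'))$ and $|\nabla v|\le Cc_0f$. Moreover $u_t=\divv\mathcal S$ in distributions.

\underline{Step 2. (The tensor.)} Compare two space-time points off the axis, with $f\ge f'$. We have
\[
\omega\nabla v-\omega'\nabla v'=f^{p-2}(\nabla v-\nabla v')+(\omega-\omega')\nabla v' .
\]
By Lemma \ref{Ltwo}, the last term is bounded by $Cc_0f^{p-2}(f-f')\le Cc_0f^{p-2}|P-P'|$. For small $c_0$, the same lemma and the Young inequality give
\[
(\mathcal S-\mathcal S'):(\nabla u-\nabla u')\ge cf^{p-2}|\nabla u-\nabla u'|^2,\qquad|\mathcal S-\mathcal S'|\le Cf^{p-2}|\nabla u-\nabla u'| .
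\]
Also $f\sim1+|\nabla u|+|\nabla u'|$. So Proposition \ref{Pext} applies to the set of all values of $(\nabla u,\mathcal S)$. It provides a tensor $\A$ satisfying Assumption \ref{ass} with $\mu=1$ and $\mathcal S=\A(\nabla u)$. Thus $u$ is a local weak solution.

\underline{Step 3. (Parts (i) and (ii).)} Take $\varphi\in C_0^\infty(\R)$ with $\int\varphi=1$. For $l\ne j$ we have $|\nu_j\pm\nu_l|\ge\nu_j/2$. One integration by parts and \eqref{up} give
\begin{equation}\label{four}
\int\varphi(t)e^{-i\nu_jt}v(t)\,dt=\frac{c_0}2\Psi_j+O(\nu_j^{-1}).
\end{equation}
This holds both in the norm $|\cdot|_{L^2(\cO'')}$ and in the seminorm $|\sqrt\omega\,\nabla\cdot|_{L^2(\cO'')}$.

Suppose that $\V(\nabla u)_t\in L^2_{loc}$. Since $|\nabla u|\ge cf$, \eqref{V} gives $\sqrt\omega|\Delta_h\nabla v|\le C|\Delta_h\V(\nabla u)|$. So $(\sqrt\omega\nabla v)_t\in L^2_{loc}$. Then the left-hand side of \eqref{four} is $O(\nu_j^{-1})$ in the seminorm, and $\nu_j^2\int_{\cO''}\omega|\nabla\Psi_j|^2$ is bounded. But by \eqref{m} the second exponent in \eqref{down} is negative. This contradiction proves (i).

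In the same way, $u_t\in L^2_{loc}$ would make $\nu_j^2\int_{\cO''}|\Psi_j|^2$ bounded. Under the hypothesis of (ii) we have $m\ge2k^2+14Mpk$, so the first exponent in \eqref{down} is negative. This proves (ii).

\underline{Step 4. (Part (iii).)} Take an example from (ii), with $d_1$ variables $X$ and $N$ components. Adding zero components to $u$ and $\mathcal S$, we may make $N$ any larger integer. In the variables $(X,Y)\in\R^{d_1}\times\R^N$ put
\[
\tilde u=(0,u(X,t)),\qquad
\tilde{\mathcal S}=\begin{pmatrix}0&\mathcal S^T\\\mathcal S&0\end{pmatrix},\qquad\text{so that}\qquad
\D\tilde u=\frac12\begin{pmatrix}0&(\nabla u)^T\\\nabla u&0\end{pmatrix}.
\]
Nothing depends on $Y$, hence $\tilde u_t=\divv\tilde{\mathcal S}$. The pairs $(\D\tilde u,\tilde{\mathcal S})$ inherit the inequalities of Step 2. Apply Proposition \ref{Pext} in the space of symmetric matrices. Then $\tilde u$ is a local weak solution in case (S), and Step 3 applies to it unchanged.\qed

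\subsection{Proofs of Corollaries \ref{cor1}, \ref{cor2} and \ref{cor3}}
\begin{proof}[Proof of Corollary \ref{cor1}]
The first claim is Theorem \ref{T1}(i). If $p>d-2$, we may take $q>d$. Then $u$ is H\"older continuous in space, uniformly in time. Interpolating $L^\infty$ between $L^2$ and $W^{1,q}$ gives H\"older continuity in time. For the last claim we use \cite[Theorem 2]{BK}. It states, in case (S) with $\mu>0$, that $u_t\in L^\infty(L^2)$ and $\nabla u\in L^\infty(L^p)$ imply $\nabla\V(\D u),\nabla\D u\in L^\infty(L^2_{loc})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We have \eqref{Va} and \eqref{half} with $\alpha=1$. They give the claim on $\V(\D u)$, the classes $N^{3/2,2}(L^2)$ and $N^{2/p,p}(W^{1,p})$, and, by \eqref{V}, the claim for $\mu>0$. The H\"older inequality gives $|\Delta_h\A(\D u)|_{L^{p'}}\le Ch$, whence $u\in W^{2,p'}(W^{-1,p'})$. Finally, \eqref{half} and $u_t\in L^\infty(L^2)$ imply $|\Delta_h^2u|_{L^p(L^2)}\le Ch^{1+1/p}$. Combine this with \eqref{Va} in \eqref{GN}, now with $\sigma=p$ and $1-\theta=\frac{2p}{d(p-2)+2p}$. The resulting exponent is $\gamma_2$.
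\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
For $p\le3$, Theorems \ref{T1} and \ref{T2} place the two transitions at $d=2k^2+O(k)$ and $d=k^2+O(k)$. That is, $k=\sqrt{d/2}+O(1)$ and $k=\sqrt d+O(1)$. It remains to use $p=2+\frac2{k-1}$.
\end{proof}

\section{Appendix}
\subsection{Stationary results}
\begin{prop}\label{Pstat}
Let $1\le r<R\le2$ and $p<q<\frac{pd}{d-2}$. Suppose that $w\in W^{1,p}(B_R)$ solves $\divv\A(\D w)=g$, with $|w|_{L^2(B_R)}\le1$ and $|g|_{L^2(B_R)}\le1$. Then $|\D w|_{L^q(B_r)}\le C(R-r)^{-\kappa}$, where $C,\kappa$ do not depend on $\mu$.
\end{prop}

\begin{prop}\label{Pext}
Let $\Gamma\subset\E\times\E$ be nonempty. Suppose that any two elements $(P,\Sigma),(P',\Sigma')$ of $\Gamma$ satisfy, with $\mathfrak m=1+|P|+|P'|$,
\begin{equation}\label{rel}
(\Sigma-\Sigma'):(P-P')\ge c\,\mathfrak m^{p-2}|P-P'|^2,\qquad|\Sigma-\Sigma'|\le C\mathfrak m^{p-2}|P-P'| .
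\end{equation}
Then $\Gamma$ lies in the graph of a tensor satisfying Assumption \ref{ass} with $\mu=1$.
\end{prop}

\subsection{Proofs}
\begin{proof}[Proof of Proposition \ref{Pstat}]
\underline{Step 1. (Energy.)} Test with $\eta w$, where $\eta$ cuts off between $B_{\rho_1}$ and $B_{\rho_2}$. Use \eqref{GN} with $\sigma=p$, for which $\theta<1$:
\[
\int_{B_{\rho_1}}|\D w|^p\le\frac C{\rho_2-\rho_1}\big(1+|\D w|_{L^p(B_{\rho_2})}\big)^{p-1+\theta}.
\]
The Young inequality and absorption give $|\D w|_{L^p(B_{(r+R)/2})}\le C(R-r)^{-\kappa}$.

\underline{Step 2. (The homogeneous system.)} Let $\divv\A(\D h)=0$ in a ball $4B$, where $B$ has radius $\rho$. In case (S) subtract a rigid motion, so that $|\nabla h|_p\le C|\D h|_p$ on $4B$. Let $\Delta$ be a spatial difference with a small step $l$. Test its equation with $\eta^2\Delta h$, where $\eta$ cuts off between $2B$ and $3B$. As in Lemma \ref{Len}, with $q=\sigma=p$, we get
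\[
\int_{2B}|\Delta\V(\D h)|^2\le C\frac{l^2}{\rho^2}\int_{4B}(1+|\D h|)^p .
\]
So $\V(\D h)\in W^{1,2}(2B)$. For $q<q_1<\frac{pd}{d-2}$ the Sobolev inequality gives
\begin{equation}\label{RH}
\Big(\fint_{2B}(1+|\D h|)^{q_1}\Big)^{1/q_1}\le C\Big(\fint_{4B}(1+|\D h|)^p\Big)^{1/p}.
\end{equation}

\underline{Step 3. (Comparison.)} We use the following form of the Caffarelli--Peral argument \cite[Theorem 4.2.3]{Shen}. Let $2<s<s_1$, let $B_0$ be a ball, $F\in L^2(4B_0)$ and $H\in L^s(4B_0)$. Suppose that for each ball $B\subset2B_0$ with $|B|\le c|B_0|$ one has $|F|\le F_B+R_B$ on $2B$, where $F_B,R_B\ge0$ and
\[
\Big(\fint_{2B}R_B^{s_1}\Big)^{2/s_1}\le C\fint_{4B}(F^2+H^2),\qquad\fint_{2B}F_B^2\le C\fint_{4B}H^2 .
\]
Then $(\fint_{B_0}|F|^s)^{1/s}\le C(\fint_{4B_0}F^2)^{1/2}+C(\fint_{4B_0}|H|^s)^{1/s}$.

Solving a Poisson equation, write $g=\divv G$ with $|G|_{W^{1,2}(B_R)}\le C$. Then $|G|_{q/(p-1)}\le C$, because $\frac q{p-1}<\frac{2d}{d-2}$. Given $B$, let $h\in w+W_0^{1,p}(4B)$ solve the homogeneous system. Testing with $w-h$ and the Korn inequality give $\int_{4B}|\D w-\D h|^p\le C\int_{4B}|G|^{p'}$. By this and \eqref{RH}, the hypotheses above hold with $s=2q/p$, $s_1=2q_1/p$ and
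\[
F=(1+|\D w|)^{\frac p2},\quad H=|G|^{\frac{p'}2},\quad F_B=C|\D w-\D h|^{\frac p2},\quad R_B=C(1+|\D h|)^{\frac p2}.
\]
Cover $B_r$ by at most $C(R-r)^{-d}$ balls $B_0$ of radius $(R-r)/8$ centred in $B_r$, and use Step 1.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pext}]
We use three standard facts about monotone relations in a Euclidean space \cite[Chapter II]{Bre}. Each of them has a maximal monotone extension. Maximality is preserved by adding a continuous monotone map defined everywhere. A coercive maximal monotone relation is onto.

Let $S(P)=(1+|P|)^{p-2}P$ and $T=S^{-1}$. Since $S$ satisfies Assumption \ref{ass} with $\mu=1$,
\begin{equation}\label{T}
(T(Z)-T(Z')):(Z-Z')\sim(1+|Z|+|Z'|)^{p'-2}|Z-Z'|^2 .
\end{equation}
For $(P,\Sigma)\in\Gamma$ put $Z=\Sigma-\iota S(P)$. If $\iota>0$ is small, the pairs $(P,Z)$ still satisfy \eqref{rel}. Comparison with one fixed pair gives $1+|Z|\sim(1+|P|)^{p-1}$. So \eqref{T} implies
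\[
(T(Z)-T(Z')):(Z-Z')\le C\mathfrak m^{p-2}|P-P'|^2\le C(P-P'):(Z-Z').
\]
Hence, for small $\iota'>0$, the pairs $(Z,P-\iota'T(Z))$ form a monotone relation. Let $\mathcal M$ be a maximal monotone extension of it. The relation $\mathcal M+\iota'T$ is maximal monotone, strictly monotone and coercive. So its inverse $G$ is a monotone map defined on all of $\E$, and $G(P)=Z$ for our pairs. By \eqref{T}, for all $P,P'\in\E$,
\[
(G(P)-G(P')):(P-P')\ge c(1+|G(P)|+|G(P')|)^{p'-2}|G(P)-G(P')|^2 .
\]
Taking $P'=0$ gives $|G(P)|\le C(1+|P|)^{p-1}$. Insert this back and use $(p-1)(2-p')=p-2$. We get $|G(P)-G(P')|\le C\mathfrak m^{p-2}|P-P'|$. Thus $\A=G+\iota S$ has the required properties.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AMS} E. Acerbi, G. Mingione, G. Seregin, Regularity results for parabolic systems related to a class of non-Newtonian fluids, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 25--60.
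\bibitem{BES} S. Bortz, M. Egert, O. Saari, Note on time-regularity for weak solutions to parabolic systems of $p$-Laplace type, arXiv:1912.07449.
\bibitem{Bre} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{BEKP} M. Bul\'\i\v cek, F. Ettwein, P. Kaplick\'y, D. Pra\v z\'ak, On uniqueness and time regularity of flows of power-law like non-Newtonian fluids, Math. Methods Appl. Sci. 33 (2010), 1995--2010.
\bibitem{BF} M. Bul\'\i\v cek, J. Frehse, $\mathcal C^\alpha$-regularity for nonlinear non-diagonal parabolic systems, arXiv:2512.01122.
\bibitem{BK} J. Burczak, P. Kaplick\'y, Evolutionary, symmetric $p$-Laplacian. Interior regularity of time derivatives and its consequences, arXiv:1509.07742.
\bibitem{CP} L. Caffarelli, I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, Comm. Pure Appl. Math. 51 (1998), 1--21.
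\bibitem{CM} A. Cianchi, V. Maz'ya, Second-order regularity for parabolic $p$-Laplace problems, arXiv:1810.08153.
\bibitem{DF} E. DiBenedetto, A. Friedman, H\"older estimates for nonlinear degenerate parabolic systems, J. Reine Angew. Math. 357 (1985), 1--22.
\bibitem{FPS} Y. Feng, M. Parviainen, S. Sarsa, On the second-order regularity of solutions to the parabolic $p$-Laplace equation, J. Evol. Equ. 22 (2022), Article 6.
\bibitem{FS} J. Frehse, S. Schwarzacher, On regularity of the time derivative for degenerate parabolic systems, arXiv:1501.04876.
\bibitem{Giu} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.
\bibitem{KM} J. Kristensen, G. Mingione, The singular set of minima of integral functionals, Arch. Ration. Mech. Anal. 180 (2006), 331--398.
\bibitem{LLYZ} S.-C. Lee, Y. Lian, H. Yun, K. Zhang, Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity, arXiv:2503.04384.
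\bibitem{Moo} C. Mooney, Finite time blowup for parabolic systems in two dimensions, arXiv:1604.05616.
\bibitem{NS} J. Ne\v cas, V. \v Sver\'ak, On regularity of solutions of nonlinear parabolic systems, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 18 (1991), 1--11.
\bibitem{Pli} A. Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, Bull. Acad. Polon. Sci. 11 (1963), 95--100.
\bibitem{Shen} Z. Shen, \emph{Periodic Homogenization of Elliptic Systems}, Birkh\"auser, 2018.
\bibitem{SY} V. \v Sver\'ak, X. Yan, Non-Lipschitz minimizers of smooth uniformly convex functionals, Proc. Natl. Acad. Sci. USA 99 (2002), 15269--15276.
\end{thebibliography}
\end{document}
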